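\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{gLLL}{General LLL}
\newtheorem*{walk}{Single-Variable Walk}

\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Random Walks that Change One Variable at a Time\\ and the Lov\'{a}sz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local lemma for WalkSAT, the algorithm that repeatedly flips one random variable of a violated clause. If every clause of a $k$-CNF formula on $n$ variables shares variables with at most $2^{0.4k}/\e$ clauses, then the walk finds a satisfying assignment in $O(n)$ expected steps, from every initial assignment and however the violated clauses are selected. The local lemma of Achlioptas and Iliopoulos, applied to the same walk, gives a bound that is only linear in $k$. Our result extends to arbitrary constraints over any finite domain, and a bound exponential in $k$ survives when an adversary makes any fixed fraction of the flips smaller than one half. The proof shows that a sparse random sample of a long trajectory would allow a gambler to predict the walk's random choices. A second entropy argument shows that on \emph{every} $k$-CNF formula WalkSAT quickly satisfies nearly a $1-2^{-k}$ fraction of the clauses, which is best possible. Our exponent is asymptotically optimal for large domains. For Boolean variables it falls short of the threshold $2^k/\e$ of the Local Lemma itself.
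\end{abstract}

\section{Introduction}

Consider $n$ variables with values in $[q]=\{1,\ldots,q\}$, where $q\ge2$, and let $\Omega=[q]^n$. Adopting the language of Achlioptas and Iliopoulos~\cite{AI}, we call the elements of $\Omega$ \emph{states} and describe the constraints by a finite family $F$ of non-empty subsets of $\Omega$, called \emph{flaws}. A flaw $f$ is \emph{present} in $\sigma$ if $\sigma\in f$, and the goal is to find a state in which no flaw is present. For a CNF formula, $q=2$ and each clause contributes the set of assignments that violate it.

Each flaw $f$ is determined by a set $\vbl(f)$ of $k_f\ge 1$ variables. We write $p_f=|f|/|\Omega|$, and we let $\Gamma(f)$ be the set of flaws that share a variable with $f$, including $f$ itself. The Lov\'asz Local Lemma (LLL)~\cite{EL} says that rare flaws with few neighbors can all be avoided.

\begin{gLLL}
A flawless state exists if there are positive reals $\{\mu_f\}$ such that for every $f\in F$,
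\begin{equation}\label{eq:lll}
p_f\prod_{g\in\Gamma(f)}(1+\mu_g)\le\mu_f\enspace .
\end{equation}
\end{gLLL}

In particular, a $k$-CNF formula is satisfiable if $|\Gamma(f)|\le 2^k/\e$ for every clause. This is asymptotically tight~\cite{GST}.

\subsection{Constructive Versions}

Beck~\cite{Beck} gave the first efficient algorithm for the LLL, under a bound of the form $|\Gamma(f)|\le 2^{ck}$ with $c$ a small constant. Moser~\cite{Moser} and then Moser and Tardos~\cite{MT} showed that local search suffices: under~\eqref{eq:lll}, repeatedly resampling \emph{all} the variables of a present flaw leads quickly to a flawless state. Kolipaka and Szegedy~\cite{KS} extended the analysis to Shearer's condition. Achlioptas and Iliopoulos~\cite{AI} then recast Moser's argument as a statement about random walks on arbitrary state spaces, and their framework has since been developed in~\cite{HV,AIK,Kolmogorov,AIS}.

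All of these algorithms are \emph{focused}, meaning that each step works on a violated constraint. That idea is due to Papadimitriou~\cite{Papa}, whose algorithm is simpler still: pick a violated clause and flip \emph{one} of its variables at random. We follow~\cite{CF} in calling it WalkSAT. With greedy steps mixed in, it is the basis of a large family of practical solvers~\cite{SKC}. WalkSAT solves satisfiable 2-CNF formulas in quadratic time~\cite{Papa}, and with restarts it solves $k$-SAT in time about $(2-2/k)^n$~\cite{Schoning}. On random formulas it is fast up to density $\Omega(2^k/k)$~\cite{AB,CF} and slow beyond density $O(2^k\ln^2k/k)$~\cite{CHH}.

It is natural to ask whether WalkSAT obeys a local lemma, that is, whether it is fast on \emph{every} formula whose clauses have at most exponentially many neighbors. As far as we know this has been open. We show that it does.

\section{The Walk}

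Let $U(\sigma)$ be the set of flaws present in $\sigma$. A \emph{rule} is any procedure, possibly randomized, that sees the trajectory so far and selects a flaw in $U(\sigma)$.

\begin{walk}
While $U(\sigma)\neq\emptyset$, let the rule select $f\in U(\sigma)$, choose $v\in\vbl(f)$ uniformly, and give $v$ a value chosen uniformly among the $q-1$ values it does not currently have.
\end{walk}

For CNF formulas this is WalkSAT. Our sufficient condition is~\eqref{eq:lll} with a surcharge for each variable of a flaw.

\begin{definition}
The instance satisfies the \emph{$\kappa$-condition} if there are positive reals $\{\mu_f\}$ such that for every $f\in F$,
\begin{equation}\label{eq:cond}
\kappa^{k_f}\,p_f\prod_{g\in\Gamma(f)}(1+\mu_g)\le\mu_f\enspace .
\end{equation}
In that case we put $B=n\ln q+\sum_{f\in F}\ln(1+\mu_f)$.
\end{definition}

\begin{remark}\label{rem:sym}
Suppose that every flaw has $k$ variables, $p_f\le p$, $|\Gamma(f)|\le d$, and $\e\,d\,p\,\kappa^k\le1$. Then~\eqref{eq:cond} holds with $\mu_f=1/d$. Moreover $B\le n\ln q+n/k$, since a maximal family of variable-disjoint flaws has at most $n/k$ members and so $|F|\le dn/k$.
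\end{remark}

The surcharge that we need is determined as follows.

\begin{definition}
Let $\gamma_q$ be the positive solution of $\gamma\,\e^{\gamma}=(q-1)/\e$, and let
\[
\kappa_q=q\,\e^{-\gamma_q}\enspace ,\qquad \lambda_q=\frac1{\gamma_q}-\frac1{q-1}\enspace .
\]
\end{definition}

Numerically, $\gamma_2=0.278464\ldots$, $\kappa_2=1.5138\ldots$, and $\lambda_2=2.591\ldots$ In general $\gamma_q<\ln q$, so
\begin{equation}\label{eq:largeq}
\kappa_q=\frac{q}{q-1}\,\e\gamma_q\le 2\e\ln q\enspace ,\qquad
\lambda_q=\frac{1-\e^{-1-\gamma_q}}{\gamma_q}\ge\frac1{2\ln q}\enspace .
\end{equation}

\section{Statement of Results}

We begin with satisfiability.

\begin{theorem}\label{thm:sat}
Suppose that each clause of a $k$-CNF formula on $n$ variables shares a variable with at most $2^{0.4k}/\e$ clauses, itself included. Then for every rule and every initial assignment, the expected number of steps WalkSAT takes to reach a satisfying assignment is at most $310n$.
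\end{theorem}

Three aspects of the statement deserve comment.\medskip

\noindent{\bf No random start.} The initial assignment may violate every clause, and it may be tailored to the formula. All the randomness we use is in the choice of the variable to flip.\smallskip

\noindent{\bf No restriction on the rule.} The clause may be selected by an adversary who has seen every earlier flip. In particular, the theorem covers the usual choice of a uniformly random violated clause.\smallskip

\noindent{\bf Linear time.} The bound depends neither on $k$ nor on the number of clauses. Since it holds from every state, Markov's inequality shows that the walk exceeds $620sn$ steps with probability at most $2^{-s}$, for every integer $s\ge 1$.\medskip

Theorem~\ref{thm:sat} is a special case of the following, in which flaws are arbitrary events and may involve different numbers of variables.

\begin{theorem}[Main result]\label{thm:main}
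If the $\kappa$-condition holds for some $\kappa>\kappa_q$, then for every rule and every initial state, the expected number of steps the Single-Variable Walk takes to reach a flawless state is at most
\[
\frac{B}{\lambda_q\ln(\kappa/\kappa_q)}\enspace .
\]
\end{theorem}

\begin{remark}
When each flaw forbids one assignment to $k$ variables, Theorem~\ref{thm:main} and~\eqref{eq:largeq} allow $|\Gamma(f)|$ to be as large as $\e^{-1}(q/(6\ln q))^k$. As $q\to\infty$ this is $q^{(1-o(1))k}$. The exponent is optimal, because forbidding all $q^k$ assignments to $k$ variables leaves no flawless state.
\end{remark}

\subsection{Greedy Steps}

Practical solvers interleave random flips with flips chosen by a heuristic. To cover every heuristic at once, consider the \emph{$\eta$-walk}. In each step the rule selects a violated clause. With probability $\eta$ the walk then flips a uniformly random variable of that clause (a \emph{random} step). Otherwise the rule may flip any one variable of the formula, or none (a \emph{free} step).

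\begin{theorem}\label{thm:noise}
For every $\eta>1/2$ there is $c>0$ with the following property. If each clause of a $k$-CNF formula on $n$ variables shares a variable with at most $\e^{ck-1}$ clauses, itself included, then for every rule and every initial assignment the $\eta$-walk reaches a satisfying assignment in at most $6n$ expected steps.
\end{theorem}

\begin{remark}
The value $1/2$ cannot be lowered. Start with $m$ disjoint violated clauses and let each free step undo an earlier flip whenever possible. The number of violated clauses then performs a biased random walk on $\{0,\ldots,m\}$, and for $\eta<1/2$ it needs expected time exponential in $m$ to reach $0$.
\end{remark}

\subsection{Instances with No Sparsity}

A uniformly random state has $W=\sum_f p_f$ flaws in expectation. Our last theorem says that the walk always does essentially as well as this, with no surcharge and no assumption on how the flaws overlap.

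\begin{theorem}\label{thm:dense}
Suppose that every flaw has $k$ variables and that the rule selects a uniformly random element of $U(\sigma)$. For every $0<\epsilon\le1$ and every initial state, the expected number of steps the Single-Variable Walk takes to reach a state with at most $(1+\epsilon)W$ flaws is at most
\[
\frac{3k}{\epsilon}\Bigl(n\ln q+(1+\ln n)\ln(4/\epsilon)\Bigr)\enspace .
\]
\end{theorem}

Thus, for fixed $k$ and $\epsilon$, WalkSAT satisfies a $1-(1+\epsilon)2^{-k}$ fraction of the clauses of any $k$-CNF formula in $O(n)$ expected steps. For $k\ge3$ it is NP-hard to exceed $1-2^{-k}$ by any constant, even on satisfiable formulas~\cite{Hastad}. The same fraction is reached by the local search of Khanna et al.~\cite{KMSV}, which follows a specially designed objective function. WalkSAT consults no objective function.

\section{Comparison to Earlier Work}

\subsection{Small Steps}

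WalkSAT is an atomic walk in the sense of~\cite{AI}, with $k$ actions for each flaw. Theorem~1 of~\cite{AI} therefore applies to it, but only when addressing a clause can break fewer than $k/\e$ clauses. The reason is that entropy compression writes down the flaw addressed in every step. This costs about $\log d$ bits when flaws have $d$ neighbors, while the step consumes only $\log k$ random bits. The partial resampling theorem of Harris and Srinivasan~\cite{HS} meets a similar obstacle. Its hypothesis depends on the probability of the part being resampled, and for one Boolean variable that probability is $1/2$.

We write down only a random $\Theta(1/k)$ fraction of the steps. This is far too little to reconstruct the trajectory, but it is enough to bet profitably on it. The sample reveals the values that each variable will have at certain future times, and a variable that does not yet have its next revealed value is unusually likely to be flipped. A rule can keep returning to a variable until it flips, so one might fear that it can distort these odds. Random sampling prevents this: at each visit to a variable, the chance that it is sampled and the chance that it is flipped are in a fixed ratio.

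Several ingredients are standard. We count samples using the layered sequences of Kolipaka and Szegedy~\cite{KS}, which go back to Cartier and Foata~\cite{CaFo}. The principle that a gambler's logarithmic gain is at most the length of the advice received is Kelly's~\cite{Kelly}, and our stakes are those of a Doob transform. The potential in the proof of Theorem~\ref{thm:dense} averages over subsets of the variables, as in Han's inequalities~\cite{Han}, with the weights used by Hart and Mas-Colell~\cite{HM}. Adversarial noise was studied in~\cite{AIV} for walks whose steps carry enough entropy to pay for the flaws they cause.

\subsection{Selecting Flaws}

Moser and Tardos allow an arbitrary rule, as we do. The theorems of~\cite{AI} do not, and Kolmogorov~\cite{Kolmogorov} recovers arbitrary rules under a commutativity assumption. The following simple example, which uses the notation of~\cite{AI}, shows that some structure is needed.

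\begin{proposition}
For every $A\ge3$ there is an atomic digraph in which each flaw has amenability $A$ and potentially causes only itself, yet some rule never reaches a sink.
\end{proposition}

\begin{proof}
Take states $1,\ldots,A$ and $s_1,\ldots,s_A$, and let $f_i=\{1,\ldots,A,s_i\}$. In state $i$, the actions for $f_i$ lead to $1,\ldots,A$. For every other state $\sigma\in f_i$, the actions for $f_i$ lead to $A$ new flawless states reserved for the pair $(f_i,\sigma)$. No state receives two arcs with the same label, and no action introduces an absent flaw. The rule that addresses $f_i$ in state $i$ stays in $\{1,\ldots,A\}$ forever.
\end{proof}

\subsection{What We Do Not Prove}

For Boolean variables we reach $2^{0.4k}$ neighbors, whereas full resampling reaches $2^k/\e$. So Theorem~\ref{thm:sat} does not enlarge the class of formulas known to be solvable efficiently. It is a statement about WalkSAT. We know of no formula satisfying~\eqref{eq:lll} on which WalkSAT is slow, and Theorem~\ref{thm:dense} suggests that the right bound is $2^{(1-o(1))k}$. We leave this open.

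\section{Mapping Trajectories to Advice}\label{sec:advice}

Theorems~\ref{thm:sat}--\ref{thm:noise} are proved in three stages. This section defines the sample and bounds the cost of describing it. Section~\ref{sec:bet} bounds the gain of any gambler who is told the sample. Sections~\ref{sec:main} and~\ref{sec:noise} exhibit gamblers who would exceed that bound if the walk were long.

We treat both walks together, the Single-Variable Walk being the case $\eta=1$. By conditioning on its random bits, we may assume that the rule is deterministic.

\subsection{Records}

Fix $\lambda>0$ and an integer $N$. We simulate the walk in \emph{ticks}. Let $\sigma_i$ be the state before tick $i$, and let $f_i$ be the flaw the rule selects there. Put $K_i=\lambda+k_{f_i}/\eta$. Tick $i$ has one of the following outcomes.
\begin{itemize}
\item With probability $\lambda/K_i$ it is a \emph{record}. We write down $f_i$ and the values of its variables. The state does not change.
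\item For each $v\in\vbl(f_i)$ and each $y\ne\sigma_i(v)$, with probability $1/((q-1)K_i)$ it is the random step that gives $v$ the value $y$.
\item With the remaining probability, $k_{f_i}(1-\eta)/(\eta K_i)$, it is a free step.
\end{itemize}
Records are hidden from the rule, so deleting them leaves a trajectory of the original walk. We stop when the state is flawless or $N$ ticks have passed. Let $\tau\le N$ be the number of ticks, and let $\mathcal F_i$ denote the outcomes of the ticks before tick $i$.

Let $X$ be the number of random steps and $Y$ the number of free steps. Comparing conditional probabilities tick by tick gives
\begin{equation}\label{eq:counts}
\E\sum_{i\text{ a record}}k_{f_i}=\lambda\,\E X\enspace ,\qquad \E Y=\frac{1-\eta}{\eta}\,\E X\enspace .
\end{equation}
As $N\to\infty$, the quantity $X+Y$ increases almost surely to the running time of the walk. It therefore suffices to bound $\E X$ independently of $N$.

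After stopping we choose a \emph{closing state} $\hat\sigma\in\Omega$, in a way to be specified later. The choice may be random and may depend on the whole run.

\begin{definition}
A record \emph{involves} $v$ if $v$ is a variable of its flaw. The \emph{target} $b_i(v)$ is the value of $v$ in the first record involving $v$ at a tick $j\ge i$. If there is no such record, $b_i(v)=\hat\sigma(v)$.
\end{definition}

\subsection{Layers}

Define the \emph{depth} of a record to be one more than the largest depth of an earlier record that shares a variable with it, or $1$ if there is no such record. Let $I_j$ be the set of flaws recorded at depth $j$. Records of the same depth have disjoint sets of variables, and $I_{j+1}\subseteq\Gamma(I_j)$, where $\Gamma(I)=\bigcup_{f\in I}\Gamma(f)$.

\begin{definition}
A \emph{piece of advice} $\alpha$ consists of
\begin{enumerate}
\item a finite, possibly empty, sequence $I_1,\ldots,I_h$ of non-empty sets of pairwise variable-disjoint flaws, with $I_{j+1}\subseteq\Gamma(I_j)$ for all $j<h$;
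\item for each $j$ and each $f\in I_j$, an assignment to $\vbl(f)$ that makes $f$ present;
\item a state in $\Omega$.
\end{enumerate}
The \emph{true advice} $\alpha^*$ consists of the records, arranged by depth, and the closing state.
\end{definition}

The true advice forgets the relative order of distant records, which is why it is short. It retains the order of the records involving any one variable, since their depths strictly increase.

\begin{lemma}\label{lem:count}
Assume the $\kappa$-condition. For a piece of advice $\alpha$ let
\[
P(\alpha)=\e^{-B}\prod_{j=1}^h\prod_{f\in I_j}(\kappa/q)^{k_f}\enspace .
\]
Then $\sum_\alpha P(\alpha)\le1$.
\end{lemma}

\begin{proof}
A flaw $f$ is made present by exactly $p_fq^{k_f}$ assignments to $\vbl(f)$. Put $z_f=\kappa^{k_f}p_f$, and give the sequence $I_1,\ldots,I_h$ the weight $\prod_j\prod_{f\in I_j}z_f$. After summing over the assignments and the state, it remains to show that all sequences together have weight at most $\prod_f(1+\mu_f)$.

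We claim that the sequences that start with $I$ and have length at most $h$ have total weight at most $\prod_{f\in I}\mu_f$. For $h=1$ this follows from $z_f\le\mu_f$. For $h>1$, induction and~\eqref{eq:cond} bound the weight by
\[
\prod_{f\in I}z_f\sum_{J\subseteq\Gamma(I)}\prod_{g\in J}\mu_g
=\prod_{f\in I}z_f\prod_{g\in\Gamma(I)}(1+\mu_g)
\le\prod_{f\in I}\Bigl(z_f\prod_{g\in\Gamma(f)}(1+\mu_g)\Bigr)
\le\prod_{f\in I}\mu_f\enspace .
\]
Now sum over $I\subseteq F$, letting $I=\emptyset$ stand for the empty sequence.
\end{proof}

\section{A General Betting Lemma}\label{sec:bet}

Let $w:[q]^3\to(0,\infty)$ be any function. We think of $w(x,y,b)$ as the stake placed on a variable with target $b$ changing from $x$ to $y$. The \emph{payoff} of tick $i$ is
\[
G_i=\begin{cases}
w(\sigma_i(v),y,b_i(v)) & \text{if tick $i$ is the random step giving $v$ the value $y$,}\\
1 & \text{otherwise.}
\end{cases}
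\]
Its \emph{price} is what the expected payoff would be if the targets were constants:
\begin{equation}\label{eq:price}
Z_i=1+\frac{1}{(q-1)K_i}\sum_{v\in\vbl(f_i)}\ \sum_{y\ne\sigma_i(v)}\bigl(w(\sigma_i(v),y,b_i(v))-1\bigr)\enspace .
\end{equation}

\begin{lemma}[Betting]\label{lem:bet}
If the $\kappa$-condition holds, then for every $w$ and every way of choosing the closing state,
\[
\E\sum_{i\le\tau}\ln G_i-\E\sum_{i\le\tau}(Z_i-1)\ \le\ B+\lambda\ln(q/\kappa)\,\E X\enspace .
\]
\end{lemma}

\begin{proof}
Fix a piece of advice $\alpha$, independently of the run. If $r$ records involving $v$ precede tick $i$, let $b_i^\alpha(v)$ be the value that $\alpha$ assigns to $v$ in the $(r+1)$-st layer containing a flaw on $v$. If there is no such layer, let it be the value of $v$ in the state listed by $\alpha$. Define $G_i^\alpha$ and $Z_i^\alpha$ as above, with $b^\alpha_i$ in place of $b_i$.

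The values $b_i^\alpha(v)$ are determined by $\mathcal F_i$, so $Z_i^\alpha=\E[G_i^\alpha\mid\mathcal F_i]$ whenever $i\le\tau$. Since $\tau$ is a bounded stopping time, the product $M^\alpha=\prod_{i\le\tau}G_i^\alpha/Z_i^\alpha$ has expectation $1$. By Lemma~\ref{lem:count},
\[
\E\bigl[P(\alpha^*)M^{\alpha^*}\bigr]\le\E\sum_\alpha P(\alpha)M^\alpha\le1\enspace .
\]
Jensen's inequality and~\eqref{eq:counts} now give
\[
\E\ln M^{\alpha^*}\le\E\ln\frac1{P(\alpha^*)}=B+\ln(q/\kappa)\,\E\sum_{i\text{ a record}}k_{f_i}=B+\lambda\ln(q/\kappa)\,\E X\enspace .
\]
Finally, $b_i^{\alpha^*}=b_i$, so $\ln M^{\alpha^*}=\sum_{i\le\tau}(\ln G_i-\ln Z_i)$, and $\ln Z_i\le Z_i-1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:sat} and~\ref{thm:main}}\label{sec:main}

\subsection{The Distribution of a Target}

Take $\eta=1$, $\gamma=\gamma_q$, and $\lambda=\lambda_q$. Let $\beta=\e^{1+\gamma}$, so that
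\begin{equation}\label{eq:beta}
q-1=\gamma\beta\enspace ,\qquad \beta-1=\lambda(q-1)\enspace .
\end{equation}
For $x,b\in[q]$ define
\[
H(x,b)=\frac{1}{\beta+q-1}\times\begin{cases}\beta&\text{if }b=x\enspace ,\\ 1&\text{if }b\ne x\enspace .\end{cases}
\]
Each $H(x,\cdot)$ is a probability distribution, and
\begin{equation}\label{eq:res}
(1+\lambda)H(x,b)=\lambda\,\mathbf 1[b=x]+\frac1{q-1}\sum_{y\ne x}H(y,b)\enspace .
\end{equation}
For $b\ne x$ this is the identity $\beta+q-2=(1+\lambda)(q-1)$. The case $b=x$ follows because both sides of~\eqref{eq:res} sum to $1+\lambda$ over $b$.

We choose the closing state by drawing each $\hat\sigma(v)$ from $H(\sigma_{\tau+1}(v),\cdot)$, where $\sigma_{\tau+1}$ is the final state. For $i>\tau$ put $\sigma_i=\sigma_{\tau+1}$ and $b_i=\hat\sigma$. The next claim is the reason the rule is irrelevant.

\begin{claim}\label{cl:target}
For every $i\le N+1$, every variable $v$, and every $b\in[q]$, we have $\Pr[b_i(v)=b\mid\mathcal F_i]=H(\sigma_i(v),b)$.
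\end{claim}

\begin{proof}
We use downward induction on $i$. If the run has stopped before tick $i$, as it has when $i=N+1$, the claim is the definition of $\hat\sigma$. Otherwise let $x=\sigma_i(v)$ and $k=k_{f_i}$.

If $v\notin\vbl(f_i)$, then tick $i$ changes neither the value nor the target of $v$, and the claim follows from the inductive hypothesis. If $v\in\vbl(f_i)$, then the tick is a record, or changes $v$, or changes one of the other $k-1$ variables. In the first case $b_i(v)=x$, and in the other two $b_i(v)=b_{i+1}(v)$. Hence
\[
\Pr[b_i(v)=b\mid\mathcal F_i]=\frac1{\lambda+k}\Bigl(\lambda\,\mathbf 1[b=x]+\frac1{q-1}\sum_{y\ne x}H(y,b)+(k-1)H(x,b)\Bigr)\enspace ,
\]
which equals $H(x,b)$ by~\eqref{eq:res}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:bet}}

Use the stakes $w(x,y,b)=H(y,b)/H(x,b)$. Fix $\mathcal F_i$ with $i\le\tau$, a variable $v\in\vbl(f_i)$ with current value $x$, and a value $y\neq x$.

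First we compute the price. By Claim~\ref{cl:target},
\[
\E[w(x,y,b_i(v))\mid\mathcal F_i]=\sum_bH(x,b)\frac{H(y,b)}{H(x,b)}=1\enspace .
\]
The expression~\eqref{eq:price} is linear in the stakes, so $\E[Z_i-1\mid\mathcal F_i]=0$. No independence between the targets of different variables is needed here.

Next we compute the payoff. Condition further on tick $i$ being the random step that gives $v$ the value $y$. Then $b_i(v)=b_{i+1}(v)$, which has distribution $H(y,\cdot)$ by Claim~\ref{cl:target}. So the conditional expectation of $\ln G_i$ is
\[
\sum_bH(y,b)\ln\frac{H(y,b)}{H(x,b)}=\frac{(\beta-1)\ln\beta}{\beta+q-1}=\frac{\beta-1}{\beta}=\lambda\gamma\enspace ,
\]
where we used~\eqref{eq:beta} and $\ln\beta=1+\gamma$. Records contribute nothing, so $\E\sum_{i\le\tau}\ln G_i=\lambda\gamma\,\E X$.

Lemma~\ref{lem:bet} now reads $\lambda\gamma\,\E X\le B+\lambda\ln(q/\kappa)\,\E X$. Since $\gamma-\ln(q/\kappa)=\ln(\kappa/\kappa_q)>0$ and $\E X\le N$ is finite, we obtain $\E X\le B/(\lambda\ln(\kappa/\kappa_q))$. Letting $N\to\infty$ completes the proof. \qed

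\subsection{Proof of Theorem~\ref{thm:sat} from Theorem~\ref{thm:main}}

Apply Remark~\ref{rem:sym} with $p=2^{-k}$, $\kappa=2^{0.6}$, and $d=2^{0.4k}/\e$. If the formula has any clause then $d\ge1$, so $k\ge4$ and $B\le(\ln2+1/4)n<0.944\,n$. Also $\ln(\kappa/\kappa_2)=\gamma_2-0.4\ln2>0.0012$ and $\lambda_2>2.59$. The expected number of steps is therefore less than $0.944\,n/(2.59\cdot0.0012)<310n$. \qed

\section{Proof of Theorem~\ref{thm:noise}}\label{sec:noise}

Free steps destroy Claim~\ref{cl:target}, so we use cruder stakes and take records more often. Since $\eta>1/2$, we can choose $\lambda\ge\e^{\e}$ so large that $\beta=\lambda/\ln\lambda$ satisfies
\begin{equation}\label{eq:lambda}
\Bigl(\frac{\lambda}{1+\lambda}-\frac{1-\eta}{\eta}\Bigr)\ln\beta\ge5\enspace .
\end{equation}
Let $c=1/\lambda$ and $\kappa=2\e^{-c}$. By Remark~\ref{rem:sym} the $\kappa$-condition holds with $B\le2n$. Let the closing state be the final state. Let $w(x,y,b)=\beta$ if $y=b$, and $w(x,y,b)=1$ otherwise. All the $K_i$ are equal, and we call their common value $K$.

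For each variable $v$, divide the ticks into \emph{phases}, ending a phase at each record that involves $v$ and at the end of the run. Throughout a phase the target of $v$ is the value $v$ has when the phase ends. By~\eqref{eq:counts}, the expected number of phases, over all variables, is $n+\lambda\,\E X$.

\subsection{The Payoff}

Call a random flip of $v$ \emph{last} if no further random flip of $v$ occurs in the same phase. At every tick, a record involving $v$ is $\lambda$ times as likely as a random flip of $v$. So each random flip, given the history up to it, is last with probability at least $\lambda/(1+\lambda)$.

A last flip moves $v$ to its target unless a free step flips $v$ later in the phase. Each phase has at most one last flip, so there are at most $Y$ such exceptions. Since $G_i\ge1$ always, \eqref{eq:counts} and~\eqref{eq:lambda} give
\begin{equation}\label{eq:pay}
\E\sum_{i\le\tau}\ln G_i\ge\Bigl(\frac{\lambda}{1+\lambda}\,\E X-\E Y\Bigr)\ln\beta\ge5\,\E X\enspace .
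\end{equation}

\subsection{The Price}

By~\eqref{eq:price}, $Z_i-1$ is $(\beta-1)/K$ times the number of variables of $f_i$ that differ from their targets. Define the \emph{length} $L$ of a phase of $v$ to be $1/K$ times the number of its ticks with $v\in\vbl(f_i)$. A phase in which $v$ is never flipped contributes nothing to the price, and at most $X+Y$ phases contain a flip of their variable. Taking $s=1/\beta$, we get
\[
\sum_{i\le\tau}(Z_i-1)\le\beta\sum_{\text{phases with a flip}}L\le X+Y+\beta\sum_{\text{all phases}}\max\{L-s,0\}\enspace .
\]
Each tick counted by $L$ ends the phase with probability at least $\lambda/K$. Therefore, given the history at the start of a phase,
\[
\Pr[L>u]\le(1-\lambda/K)^{\lfloor Ku\rfloor}\le\e^{1-\lambda u}\enspace ,
\qquad\text{and so}\qquad
\E\max\{L-s,0\}\le\frac{\e^{1-\lambda s}}{\lambda}=\frac{\e}{\lambda^2}\enspace .
\]
Using $\E Y\le\E X$ and $\ln\lambda\ge\e$, we conclude that
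\begin{equation}\label{eq:cost}
\E\sum_{i\le\tau}(Z_i-1)\le2\,\E X+\frac{\e\beta}{\lambda^2}\,(n+\lambda\,\E X)\le3\,\E X+n\enspace .
\end{equation}

We have $\lambda\ln(2/\kappa)=1$. Substituting~\eqref{eq:pay} and~\eqref{eq:cost} into Lemma~\ref{lem:bet} yields $2\,\E X-n\le2n+\E X$. Thus $\E X\le3n$ and $\E[X+Y]\le6n$, for every $N$. \qed

\section{Proof of Theorem~\ref{thm:dense}}

This proof uses no advice. Instead we build a potential function from the walk's own occupation measure and show that the walk decreases it on average.

\subsection{The Potential}

We may assume that the initial state has more than $(1+\epsilon)W$ flaws. Stop the walk when it reaches a state with at most $(1+\epsilon)W$ flaws or has taken $N$ steps. Let $T$ be the number of steps taken, and define
\[
\nu(\sigma)=\frac{\E[\text{number of steps taken from }\sigma]}{|U(\sigma)|}\enspace ,
\]
with $\nu(\sigma)=0$ for flawless $\sigma$. Let $M=\sum_\sigma\nu(\sigma)$, let $\mu=\nu/M$, and let $u=\sum_f\mu(f)=\sum_\sigma\mu(\sigma)|U(\sigma)|$. Then
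\begin{equation}\label{eq:occ}
\E T=Mu\enspace ,\qquad u>(1+\epsilon)W\enspace .
\end{equation}

Put $\delta=\epsilon/4$ and $\tilde\mu(\sigma)=(1-\delta)\mu(\sigma)+\delta q^{-n}$. For a set $S$ of variables, let $h_S(\sigma)$ be $q^{|S|}$ times the $\tilde\mu$-probability of agreeing with $\sigma$ on $S$. Thus $h_\emptyset=1$ and $\delta\le h_S\le q^{|S|}$. Define
\[
\Phi(\sigma)=\sum_{S\ne\emptyset}a_S\ln h_S(\sigma)\enspace ,\qquad\text{where}\quad a_S=\frac{(|S|-1)!\,(n-|S|)!}{n!}\enspace .
\]
The sets of size $j$ have total coefficient $1/j$, so
\begin{equation}\label{eq:range}
\max\Phi-\min\Phi\le n\ln q+(1+\ln n)\ln(1/\delta)\enspace .
\end{equation}
Let $\Delta_v(\sigma)$ be the expected decrease of $\Phi$ when $v$ receives a uniformly random value from all of $[q]$.

\begin{lemma}\label{lem:drift}
For every flaw $f$,
\[
\sum_{\sigma\in f}\mu(\sigma)\sum_{v\in\vbl(f)}\Delta_v(\sigma)\ \ge\ \mu(f)\ln\frac{(1-\delta)\mu(f)}{p_f}\enspace .
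\]
\end{lemma}

\begin{proof}
For $v\in S$ let $r_{v,S}=h_S/h_{S\setminus\{v\}}$. This is $q$ times the conditional $\tilde\mu$-probability of the value of $v$, given the values on $S\setminus\{v\}$. Its average over the $q$ values of $v$ is $1$, so the average of its logarithm is at most $0$. Changing $v$ affects neither $h_{S\setminus\{v\}}$ nor the terms of $\Phi$ with $v\notin S$. Hence
\[
\Delta_v(\sigma)\ge\sum_{S\ni v}a_S\ln r_{v,S}(\sigma)\enspace .
\]
Order the variables uniformly at random, and let $S(v)$ consist of $v$ and its predecessors. Then $\Pr[S(v)=S]=a_S$ for every $S\ni v$. It therefore suffices to prove the stated inequality with $\ln r_{v,S(v)}$ in place of $\Delta_v$, for every fixed ordering.

Given the ordering, generate a state one variable at a time. Draw each variable of $f$ uniformly, and draw every other variable from its conditional distribution under $\tilde\mu$, given its predecessors. Let $\rho$ be the distribution of the result. Under $\rho$ the variables of $f$ are independent and uniform, so $\rho(f)=p_f$. By the chain rule,
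\[
\prod_{v\in\vbl(f)}r_{v,S(v)}(\sigma)=\frac{\tilde\mu(\sigma)}{\rho(\sigma)}\ge\frac{(1-\delta)\mu(\sigma)}{\rho(\sigma)}\enspace .
\]
Take logarithms, multiply by $\mu(\sigma)$, sum over $\sigma\in f$, and apply the log-sum inequality.
\end{proof}

\subsection{The Running Time}

Giving $v$ one of its $q-1$ other values decreases $\Phi$ by $\frac q{q-1}\Delta_v$ in expectation. By the definition of $\nu$, the expected total decrease of $\Phi$ during the run is therefore
\[
\frac{q}{q-1}\cdot\frac Mk\sum_f\sum_{\sigma\in f}\mu(\sigma)\sum_{v\in\vbl(f)}\Delta_v(\sigma)\enspace .
\]
By Lemma~\ref{lem:drift}, the log-sum inequality, and~\eqref{eq:occ}, the triple sum is at least
\[
u\ln\frac{(1-\delta)u}{W}\ge u\ln\bigl((1-\epsilon/4)(1+\epsilon)\bigr)\ge u\ln(1+\epsilon/2)\ge\frac{u\epsilon}{3}\enspace .
\]
So $\Phi$ decreases by at least $\epsilon\,\E T/(3k)$ in expectation. Comparing with~\eqref{eq:range} and letting $N\to\infty$ proves the theorem. \qed

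\section{An Application - Recoloring One Vertex at a Time}

The simplest heuristic for coloring a hypergraph picks a monochromatic edge and gives one of its vertices, chosen at random, a random new color.

\begin{corollary}
On a $k$-uniform hypergraph with $n$ vertices and maximum degree
\[
\Delta\le\frac{q^{k-1}}{\e k\,(6\ln q)^k}\enspace ,
\]
this heuristic finds a proper $q$-coloring in $O(n\ln^2q)$ expected steps, from every initial coloring and however the edges are picked.
\end{corollary}

\begin{proof}
Introduce one flaw for each edge, present when the edge is monochromatic. Then $p_f=q^{1-k}$ and $|\Gamma(f)|\le k\Delta$. By Remark~\ref{rem:sym}, the $\kappa$-condition holds with $\kappa=6\ln q$ and $B=O(n\ln q)$. By~\eqref{eq:largeq}, $\kappa/\kappa_q\ge3/\e>1$ and $1/\lambda_q\le2\ln q$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For fixed $k$ the degree bound is optimal up to a factor polylogarithmic in $q$: the complete $k$-uniform hypergraph on $q(k-1)+1$ vertices has maximum degree at most $(\e q)^{k-1}$ and no proper $q$-coloring.

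\end{document}
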